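\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\E}{{\rm E}}
\newcommand{\R}{{\cal R}}
\newcommand{\X}{{\cal X}}

\title{On the threshold number of random Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a Boolean function $f$ of $n$ variables, let $\theta(f)$ be the least number of linear inequalities whose common solutions in $\{0,1\}^n$ are exactly the zeros of $f$. Jeroslow showed in 1975 that the maximum of $\theta(f)$ is $2^{n-1}$. In 1988, Zuev and Lipkin showed that the order of its typical value lies between $2^n/n$ and $2^n\ln n/n$. We close this gap by proving that a random Boolean function satisfies $\theta(f)=\Theta(2^n\ln n/n)$ with high probability. The reason is that economical covers of the cube are too rigid to fit inside a random set. As a second instance of this rigidity, we prove that the number of perfect binary codes of length $n=2^k-1$ is $2^{2^{n/2+O(\ln n)}}$.
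\end{abstract}

\section{Introduction}
For a function $f:\{0,1\}^n\to\{0,1\}$, the {\it threshold number} $\theta(f)$ is the least number of linear inequalities $\sum_i a_ix_i\leq b$ whose common solutions in $\{0,1\}^n$ form the set $f^{-1}(0)$. It is the number of constraints that a $0$-$1$ program without extra variables needs in order to describe this set. Jeroslow \cite{jer} proved that $\theta(f)\leq 2^{n-1}$, with equality for the parity function. The parameter was studied further by Chv\'atal and Hammer \cite{ch} and by Hammer, Ibaraki, and Peled \cite{hip}.

Zuev and Lipkin \cite{zl} (see also \cite[Chapter 9]{crama}) proved that almost all Boolean functions satisfy
\[
c_1\frac{2^n}{n}\leq\theta(f)\leq c_2\frac{2^n\ln n}{n}
\]
for some positive constants $c_1$ and $c_2$. To our knowledge, the order of neither bound has been improved since. The lower bound compares volumes: one inequality typically cuts off only $O(n)$ points. The upper bound comes from a dominating set of the subgraph of the cube induced by $f^{-1}(1)$. Since the whole cube has dominating sets of size $O(2^n/n)$, given by Hamming codes, it is not clear that the logarithm is needed. We prove that it is.

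\begin{theorem}\label{main}
If $f$ is chosen uniformly from all Boolean functions of $n$ variables, then with high probability
\[
\frac{1}{400}\cdot\frac{2^n\ln n}{n}\leq\theta(f)\leq(1+o(1))\frac{2^n\ln n}{n}.
\]
\end{theorem}

We have not tried to optimize the constants. The upper bound is the known one, and we include its short proof. Theorem \ref{main} and that proof show that the subgraph induced by a random half of the cube has domination number $\Theta(2^n\ln n/n)$. After adding the $2n$ inequalities $0\leq x_i\leq1$, we also see that a random subset of $\{0,1\}^n$ has relaxation complexity $\Theta(2^n\ln n/n)$. This parameter was studied by Kaibel and Weltge \cite{kw}. A logarithmic loss of a similar kind was recently established for $\epsilon$-nets for lines by Hoshen and Samotij \cite{hs}.

The most economical dominating sets are the {\it perfect codes}, that is, the sets $C\subseteq\{0,1\}^n$ such that every point is within distance one of exactly one member of $C$. They exist when $n=2^k-1$. Let $M(n)$ be their number. In 1962, Vasil'ev \cite{vas} proved $\log_2M(n)\geq 2^{(n+1)/2}/(n+1)$. Later constructions improve only lower order terms, see Krotov and Avgustinovich \cite{ka}. In the other direction, Avgustinovich \cite{avg} proved $\log_2M(n)\leq 2^{n-(3/2)\log_2n+O(\ln\ln n)}$, and every upper bound known to us has the form $2^{n-O(\ln n)}$. We show that the exponent in Vasil'ev's bound is the correct one.

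\begin{theorem}\label{codes}
For $n=2^k-1\geq7$, we have $\log_2M(n)\leq n2^{n/2}$. Consequently,
\[
\log_2\log_2M(n)=\frac n2+O(\ln n).
\]
\end{theorem}

Our notation is as follows. We put $Q=\{0,1\}^n$, $N=2^n$, and $[n]=\{1,\ldots,n\}$. Points of $Q$ are added modulo 2, and $e_1,\ldots,e_n$ are the unit vectors. The sets of points of even and odd weight are $Q_0$ and $Q_1$. A {\it threshold set} is a set of the form $\{x\in Q:\sum_ia_ix_i>b\}$. Thus $\theta(f)$ is the least number of threshold sets whose union is $S=f^{-1}(1)$. From now on, $S$ is a uniformly random subset of $Q$.

A {\it star} is a pair $(u,D)$ with $u\in Q_1$ and $D\subseteq[n]$. It has {\it center} $u$ and {\it size} $|D|$, and it {\it covers} the points $u+e_j$ with $j\in D$.

Random variables inside an entropy $H$ or a mutual information $I$ take finitely many values, and both quantities are defined with natural logarithms. For a family of random variables $(\xi_u)$ and a set $V$, we write $\xi_V$ for the subfamily whose indices lie in $V$. With high probability means with probability tending to one as $n\to\infty$. Except in Section 5, we assume that $n$ is large.

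The plan of the lower bound is taken from Peng's work \cite{peng} on decompositions of random hypergraphs, which builds on \cite{alon} and \cite{cp}. There, each piece of a decomposition is replaced by a short {\it prefix}. The rest of the piece is read off from the random hypergraph, with nonedges acting as {\it certificates} that an edge cannot be covered. Prefixes carry little information, and a pigeonhole argument over scales finds a scale at which many edges must stay uncovered.

We attach to each threshold set a prefix consisting of $n^{o(1)}$ odd points. Once $S\cap Q_0$ is exposed, certificates turn each prefix into a list of stars of total size $O(n)$. The centers of these stars must lie in $S\cap Q_1$, which is still random. Theorem \ref{t:aux} says that such stars cannot cover $S\cap Q_0$ unless their total size is $\Omega(N\ln n)$.

The new step is to apply the pigeonhole argument to the codimension of a subcube. At a suitable codimension, the two halves of a subcube share very little information about the cover. Each neighbor of a point $x$ is separated from all other neighbors of $x$ by one such halving. Hence the neighbors of $x$ behave almost independently, once we condition on a sparse sample. Conditioning on a sample to remove correlations is an idea of Montanari \cite{mon} and of Raghavendra and Tan \cite{rt}; Kozma and Samotij \cite{ks} used it for lower tails.

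Section 2 contains lemmas on entropy and on prefixes, and Section 3 contains the auxiliary theorem. We prove Theorem \ref{main} in Section 4 and Theorem \ref{codes} in Section 5. The latter proof uses certificates but none of the lemmas. We end with two problems in Section 6.

\section{Lemmas}
Besides the chain rule and the subadditivity of entropy, we need Pinsker's inequality.

\begin{theorem}{\rm\cite{ct}}\label{t:pinsker}
Let $\mu$ and $\nu$ be probability distributions on a finite set. For every event $E$, we have
\[
2(\mu(E)-\nu(E))^2\leq\sum_\omega\mu(\omega)\ln\frac{\mu(\omega)}{\nu(\omega)}.
\]
\end{theorem}

We use it in the following two forms.

\begin{lemma}\label{l:pinsker}
Let $Y,Z_1,\ldots,Z_k$ be random variables.
\begin{enumerate}
\item[(a)] Let $E_i$ be a set of values of $Z_i$, let $q_i=\Pr(Z_i\in E_i\mid Y)$, and let $\kappa=\sum_iI(Z_i;Z_1,\ldots,Z_{i-1}\mid Y)$. Then
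\[
\Pr(Z_i\notin E_i\text{ for all }i)\geq\E\prod_i(1-q_i)-\sqrt{\kappa/2}.
\]
\item[(b)] If $Z_1\in\{0,1\}$ and $r=\Pr(Z_1=1\mid Y)$, then
\[
\Pr(r>3/4)\leq8(\ln2-H(Z_1\mid Y)).
\]
\end{enumerate}
\end{lemma}

\noindent
{\bf Proof:} For (a), fix the value of $Y$ and apply Theorem \ref{t:pinsker} to the joint law of the $Z_i$ and the product of its marginals. The right side of that theorem has average $\sum_iH(Z_i\mid Y)-H(Z_1,\ldots,Z_k\mid Y)=\kappa$. The claim follows from the concavity of the square root. For (b), comparing the conditional law of $Z_1$ with the uniform law gives $2\E(r-1/2)^2\leq\ln2-H(Z_1\mid Y)$. Now apply Markov's inequality. \hfill$\square$

\begin{lemma}\label{l:sparse}
Let $\X$ be a random subset of a set $\Omega$. If $|\Omega|\leq K$ and $\E|\X|\leq k\leq K$, then
\[
\sum_{\omega\in\Omega}H({\bf 1}_{\omega\in\X})\leq k\ln(eK/k).
\]
\end{lemma}

\noindent
{\bf Proof:} An event of probability $p$ has entropy at most $p\ln(e/p)$, which is a concave function of $p$. So the sum is at most $k'\ln(eK/k')$, where $k'=\E|\X|$. This expression increases with $k'$ on $[0,K]$. \hfill$\square$

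The next lemma passes from the information shared by two families to the information carried by single members. The mutual informations on its left side are computed with the set $W$ held fixed.

\begin{lemma}\label{l:sample}
Let $(\xi_u)_{u\in V}$ be random variables, let $V=V'\sqcup V''$, and let $0<t_0\leq1$. Choose $t$ uniformly from $[0,t_0]$, and put each element of $V$ into $W$ independently with probability $t$. Then
\[
\E_W\sum_{u\in V'}I(\xi_u;\xi_{V''}\mid\xi_W)\leq\frac{1}{t_0}I(\xi_{V'};\xi_{V''}).
\]
\end{lemma}

\noindent
{\bf Proof:} We first note that
\begin{equation}\label{eq:drop}
I(\xi_u;\xi_{V''}\mid\xi_W)\leq I(\xi_u;\xi_{V''}\mid\xi_{(W\cap V')\setminus\{u\}}).
\end{equation}
Indeed, the left side is zero if $u\in W$. If $u\notin W$, then the right side exceeds the left side by $I(\xi_u;\xi_{W\cap V''}\mid\xi_{W\cap V'})\geq0$.

Let $\varphi_u(t)$ be the expectation of the right side of \eqref{eq:drop} for a given $t\in[0,1]$. Give the elements of $V'$ independent uniform labels in $[0,1]$, and expand $I(\xi_{V'};\xi_{V''})$ by the chain rule in the order of the labels. If $u$ has label $t$, then the other elements precede $u$ independently with probability $t$. Averaging over the labels, we get
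\[
I(\xi_{V'};\xi_{V''})=\sum_{u\in V'}\int_0^1\varphi_u(t)\,dt\geq\sum_{u\in V'}\int_0^{t_0}\varphi_u(t)\,dt.
\]
Dividing by $t_0$ proves the lemma. \hfill$\square$

For $F\subseteq[n]$, an {\it $F$-block} is a subcube obtained by fixing the coordinates in $F$. The $F$-blocks partition $Q$. If $B$ is an $F$-block and $j\notin F$, then $B_j^0$ and $B_j^1$ denote the halves of $B$ on which coordinate $j$ equals 0 and 1. Here is the pigeonhole argument over scales.

\begin{lemma}\label{l:scale}
Let $(\xi_u)_{u\in Q_1}$ be random variables with $\sum_uH(\xi_u)\leq h$, and let $A\in[n]$. Choose $a$ uniformly from $\{0,\ldots,A-1\}$, and then choose $F$ uniformly from the $a$-subsets of $[n]$. We have
\[
\E_F\sum_{j\notin F}\ \sum_{B}I(\xi_{B_j^0};\xi_{B_j^1})\leq\frac{nh}{A},
\]
where $B$ runs over the $F$-blocks.
\end{lemma}

\noindent
{\bf Proof:} Put $g(F)=\sum_BH(\xi_B)$. Then $0\leq g(F)\leq h$, and for $j\notin F$,
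\[
g(F\cup\{j\})-g(F)=\sum_BI(\xi_{B_j^0};\xi_{B_j^1})\geq0.
\]
Take a random ordering $j_1,\ldots,j_n$ of $[n]$ and let $F_a=\{j_1,\ldots,j_a\}$. The increments $g(F_{a+1})-g(F_a)$ with $0\leq a<A$ have sum at most $h$. So for a uniformly chosen $a$, the expected increment is at most $h/A$. Given $F_a$, the element $j_{a+1}$ is uniform among the at most $n$ elements outside $F_a$. The lemma follows. \hfill$\square$

We now turn to threshold sets. Put
\[
J=\lceil\ln^2n\rceil,\qquad s=\lceil3\log_2\ln n\rceil,\qquad m=(J+1)^s,
\]
and note that $m=n^{o(1)}$. A {\it prefix} $P$ consists of a set $\Gamma$ of $J$ coordinates and a sequence $c_1,\ldots,c_l$ of distinct points of $Q_1$ which agree outside $\Gamma$, where $0\leq l\leq m$. The number of prefixes is at most
\begin{equation}\label{eq:count}
n^J\cdot N\cdot(2^J+1)^m=N\exp(n^{o(1)}).
\end{equation}
The {\it stars of $P$} are the pairs $(c_i,D_i(P))$ for $1\leq i\leq l$, where
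\[
D_i(P)=\{j\in[n]\setminus\Gamma:\ c_h+e_j\in S\text{ for all }1\leq h\leq i\}.
\]
Thus any point $c_h+e_j\notin S$ with $h\leq i$ is a certificate that the $i$-th star does not cover $c_i+e_j$. All these points are even. Therefore, {\it the stars of $P$ depend only on $P$ and $S\cap Q_0$.}

\begin{lemma}\label{l:size}
With high probability, for every prefix $P$ the stars of $P$ have total size at most $4n$.
\end{lemma}

\noindent
{\bf Proof:} Fix $P$. For $j\notin\Gamma$, let $G_j$ be the number of $i$ with $j\in D_i(P)$. The total size is $\sum_jG_j$. The points $c_h+e_j$ with $1\leq h\leq l$ and $j\notin\Gamma$ are all distinct, so the $G_j$ are independent. Also $\Pr(G_j\geq g)\leq2^{-g}$, which gives
\[
\E(3/2)^{G_j}\leq\sum_{g\geq0}2^{-g-1}(3/2)^g=2.
\]
By Markov's inequality, $\Pr(\sum_jG_j>4n)\leq2^n(2/3)^{4n}=(32/81)^n$. By \eqref{eq:count}, the union bound over all prefixes is at most $(64/81)^n\exp(n^{o(1)})=o(1)$. \hfill$\square$

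We call a point $x\in Q$ {\it exceptional} if one of the following holds.
\begin{enumerate}
\item[1:] The point $x$ lies in an $s$-dimensional subcube contained in $S$.
\item[2:] There are a point $v$ within distance $s$ of $x$ and a set $\Gamma$ of $J$ coordinates such that $v+e_i+e_j\in S$ for all distinct $i,j\in\Gamma$.
\end{enumerate}

\begin{lemma}\label{l:exc}
With high probability, at most $N/n$ points are exceptional.
\end{lemma}

\noindent
{\bf Proof:} A given point is exceptional with probability at most
\[
n^s2^{-2^s}+(n+1)^sn^J2^{-\binom J2}\leq n^{-2},
\]
since $2^s\geq\ln^3n$ and $J\geq\ln^2n$. The lemma follows from Markov's inequality. \hfill$\square$

\begin{lemma}\label{l:prefix}
For every threshold set $T\subseteq S$, there is a prefix $P$ whose points lie in $T$ and whose stars cover all but at most $m$ of the nonexceptional points of $T\cap Q_0$.
\end{lemma}

\noindent
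{\bf Proof:} Write $T=\{x\in Q:\sum_ia_ix_i>b\}$. Let $v\in Q$ maximize $\sum_ia_ix_i$, and put
\[
L(x)=\sum_{i:\,x_i\neq v_i}|a_i|=\sum_ia_iv_i-\sum_ia_ix_i.
\]
Then we have the following property:
\begin{equation}\label{eq:mono}
\text{if }x\in T\text{ and }L(y)\leq L(x),\text{ then }y\in T.
\end{equation}
Let $\Gamma$ consist of $J$ coordinates with the smallest values of $|a_i|$. Let $C$ be the set of points of $T$ which agree with $v$ outside $\Gamma$ and have distance less than $s$ from $v$. Then $|C|\leq m$. The prefix $P$ consists of $\Gamma$ and the points $c_1,\ldots,c_l$ of $C\cap Q_1$, listed so that $L(c_1)\leq\cdots\leq L(c_l)$.

Let $x\in(T\cap Q_0)\setminus C$ be nonexceptional. By \eqref{eq:mono}, the smallest subcube containing $v$ and $x$ lies in $T$. Hence the distance from $v$ to $x$ is less than $s$. If $x$ differed from $v$ in two coordinates outside $\Gamma$, then we would have $L(v+e_i+e_j)\leq L(x)$ for all distinct $i,j\in\Gamma$, and $x$ would be exceptional. Since $x\notin C$, it follows that $x$ differs from $v$ in exactly one coordinate $j\notin\Gamma$.

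By \eqref{eq:mono}, the odd point $x+e_j$ belongs to $C$, say $x+e_j=c_i$. For every $h\leq i$, we have
\[
L(c_h+e_j)=L(c_h)+|a_j|\leq L(c_i)+|a_j|=L(x).
\]
So $c_h+e_j\in T\subseteq S$. This means that $j\in D_i(P)$, and the $i$-th star of $P$ covers $x$. \hfill$\square$

\section{An auxiliary theorem}
In this section the available stars and the points to be covered are fixed, and only the set of permitted centers is random.

\begin{theorem}\label{t:aux}
Let $n$ be sufficiently large, let $U\subseteq Q_0$ satisfy $|U|\geq N/5$, and let $\Omega$ be a set of at most $N\exp(n^{0.001})$ stars. Let $R$ be a uniformly random subset of $Q_1$. With probability at most $\exp(-N/n^2)$, there is a set $\X\subseteq\Omega$ with the following properties.
\begin{enumerate}
\item[1:] Every star in $\X$ has its center in $R$.
\item[2:] We have $|\X|\leq Nn^{-0.999}$, and the stars in $\X$ have total size at most $(N\ln n)/100$.
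\item[3:] The stars in $\X$ cover all but at most $Nn^{-0.2}$ points of $U$.
\end{enumerate}
\end{theorem}

Let $\R$ be the family of sets $R$ for which such an $\X$ exists, and select one $\X=\X(R)$ for each of them. Suppose for a contradiction that $|\R|>2^{N/2}\exp(-N/n^2)$. For the rest of this section, $R$ is uniformly distributed on $\R$. Thus
\begin{equation}\label{eq:HR}
H(R)\geq\frac N2\ln2-\frac{N}{n^2}.
\end{equation}
For $u\in Q_1$, let $\xi_u$ be the union of the sets $D$ with $(u,D)\in\X$. Then $\xi_u=\emptyset$ whenever $u\notin R$. A point $x\in Q_0$ is covered if and only if $j\in\xi_{x+e_j}$ for some $j$. The variable $\xi_u$ is determined by the indicators ${\bf 1}_{\omega\in\X}$ of the stars $\omega$ with center $u$. So Lemma \ref{l:sparse} and Property 2 give
\begin{equation}\label{eq:Hxi}
\sum_{u\in Q_1}H(\xi_u)\leq Nn^{-0.999}(1+n^{0.001}+\ln n)\leq Nn^{-0.99}
\end{equation}
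and
\begin{equation}\label{eq:vol}
\sum_{u\in Q_1}\E|\xi_u|\leq\frac{N\ln n}{100}.
\end{equation}

Choose $F\subseteq[n]$ as in Lemma \ref{l:scale} with $A=\lceil n^{3/4}\rceil$. Choose $W\subseteq Q_1$ as in Lemma \ref{l:sample} with $t_0=n^{-1/4}$. These two choices are independent of each other and of $R$. We write $\E_{F,W}$ for the average over them. All other probabilities, expectations, and entropies refer to $R$, with $F$ and $W$ fixed.

Let $B(x)$ be the $F$-block containing $x$. For an $F$-block $B$, put $Y_B=\xi_{W\cap B}$. For $u\in Q_1$, $x\in Q_0$, and $j\notin F$, we define
\[
r_u=\Pr(u\in R\mid Y_{B(u)}),\qquad q_{x,j}=\Pr(j\in\xi_{x+e_j}\mid Y_{B(x)}),\qquad\Lambda_x=\sum_{j\notin F}q_{x,j}.
\]
Since $B(x+e_j)=B(x)$ for $j\notin F$, we have $q_{x,j}\leq r_{x+e_j}$. We also define three error terms. For $x\in Q_0$ and $B=B(x)$, let
\begin{align*}
\alpha_x&=\Pr(j\in\xi_{x+e_j}\text{ for some }j\in F),\\
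\beta_x&=\Pr(r_{x+e_j}>3/4\text{ for some }j\notin F),\\
\kappa_x&=\sum_{j\notin F}I\bigl(\xi_{x+e_j};\xi_{B_j^{x_j}}\mid Y_B\bigr).
\end{align*}

\begin{lemma}\label{l:point}
For all $F$ and $W$, each $x\in Q_0$ satisfies
\[
\Pr(x\text{ is not covered})\geq\E\,e^{-2\Lambda_x}-\alpha_x-\beta_x-\sqrt{\kappa_x/2}.
\]
\end{lemma}

\noindent
{\bf Proof:} Let $B=B(x)$. We apply Lemma \ref{l:pinsker}(a) to $Y_B$ and the variables $\xi_{x+e_j}$ with $j\notin F$. For distinct $i,j\notin F$, the point $x+e_i$ lies in the half $B_j^{x_j}$. Hence the quantity $\kappa$ in that lemma is at most $\kappa_x$, and
\[
\Pr(j\notin\xi_{x+e_j}\text{ for all }j\notin F)\geq\E\prod_{j\notin F}(1-q_{x,j})-\sqrt{\kappa_x/2}.
\]
We have $1-q\geq e^{-2q}$ for $0\leq q\leq3/4$. So the product is at least $e^{-2\Lambda_x}$ outside an event of probability $\beta_x$, and its expectation is at least $\E\,e^{-2\Lambda_x}-\beta_x$. Subtracting $\alpha_x$ accounts for the directions in $F$. \hfill$\square$

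\begin{lemma}\label{l:error}
We have
\[
\E_{F,W}\sum_{x\in Q_0}\Bigl(\alpha_x+\beta_x+\sqrt{\kappa_x/2}\Bigr)\leq10Nn^{-0.24}.
\]
\end{lemma}

\noindent
{\bf Proof:} We treat the three terms in turn. Each coordinate lies in $F$ with probability at most $(A-1)/n\leq n^{-1/4}$. As $\sum_x\alpha_x\leq\sum_u\E|\xi_u\cap F|$, inequality \eqref{eq:vol} gives
\begin{equation}\label{eq:alpha}
\E_{F,W}\sum_x\alpha_x\leq Nn^{-1/4}\ln n.
\end{equation}

For the second term, subadditivity gives for each $F$-block $B$
\[
\sum_{u\in B\cap Q_1}H({\bf 1}_{u\in R}\mid Y_B)\geq H(R\cap B\mid Y_B)\geq H(R\cap B)-\sum_{u\in W\cap B}H(\xi_u).
\]
We sum over the blocks and use $\sum_BH(R\cap B)\geq H(R)$. By Lemma \ref{l:pinsker}(b) and \eqref{eq:HR}, we obtain
\[
\sum_{u\in Q_1}\Pr(r_u>3/4)\leq8\Bigl(\frac{N}{n^2}+\sum_{u\in W}H(\xi_u)\Bigr).
\]
Each $u$ has $n$ neighbors and lies in $W$ with probability at most $n^{-1/4}$. So \eqref{eq:Hxi} yields
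\begin{equation}\label{eq:beta}
\E_{F,W}\sum_x\beta_x\leq8n\bigl(Nn^{-2}+Nn^{-1.24}\bigr)\leq9Nn^{-0.24}.
\end{equation}

For the third term, substituting $u=x+e_j$ gives
\[
\sum_{x\in Q_0}\kappa_x=\sum_{j\notin F}\ \sum_B\ \sum_{b\in\{0,1\}}\ \sum_{u\in B_j^b\cap Q_1}I\bigl(\xi_u;\xi_{B_j^{1-b}}\mid\xi_{W\cap B}\bigr).
\]
We apply Lemma \ref{l:sample} to the innermost sum, with $V'=B_j^b\cap Q_1$ and $V''=B_j^{1-b}\cap Q_1$. Then we apply Lemma \ref{l:scale} with $h=Nn^{-0.99}$. This gives
\[
\E_{F,W}\sum_x\kappa_x\leq2n^{1/4}\,\E_F\sum_{j\notin F}\sum_BI(\xi_{B_j^0};\xi_{B_j^1})\leq2n^{1/4}\cdot\frac{nh}{n^{3/4}}=2Nn^{-0.49}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:kappa}
\E_{F,W}\sum_x\sqrt{\kappa_x/2}\leq Nn^{-0.245}.
\end{equation}
Adding \eqref{eq:alpha}, \eqref{eq:beta}, and \eqref{eq:kappa} completes the proof. \hfill$\square$

\vspace{0.1cm}

\noindent
{\bf Proof of Theorem \ref{t:aux}:} For all $F$ and $W$, inequality \eqref{eq:vol} gives
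\[
\sum_{x\in U}\E\Lambda_x\leq\sum_{u\in Q_1}\E|\xi_u|\leq\frac{N\ln n}{100}.
\]
By Jensen's inequality and the assumption $|U|\geq N/5$, we have
\[
\sum_{x\in U}\E\,e^{-2\Lambda_x}\geq|U|\exp\Bigl(-\frac{N\ln n}{50|U|}\Bigr)\geq\frac N5\,n^{-0.1}.
\]
We sum Lemma \ref{l:point} over $x\in U$, average over $F$ and $W$, and use Lemma \ref{l:error}. The expected number of uncovered points of $U$ is then at least
\[
\frac N5\,n^{-0.1}-10Nn^{-0.24}>Nn^{-0.2}.
\]
This is impossible, since Property 3 holds for every $R\in\R$. \hfill$\square$

\section{Proof of Theorem \ref{main}}
{\bf Proof of the upper bound:} Every set consisting of a point $v$ and some of its neighbors is a threshold set. To see this, let $w_j=1$ if $v+e_j$ is one of the chosen neighbors and $w_j=2$ otherwise. The set is then defined by $\sum_jw_j|x_j-v_j|<3/2$, which is a linear inequality on $Q$.

Form $X\subseteq S$ by keeping each point of $S$ independently with probability $2\ln n/n$. The points of $Q$ lie in $X$ independently with probability $\ln n/n$, so $|X|=(1+o(1))N\ln n/n$ with high probability. A given point has no neighbor in $X$ with probability $(1-\ln n/n)^n\leq1/n$. By Markov's inequality, with high probability there are at most $N\ln\ln n/n$ such points. We add those of them which lie in $S$ to $X$.

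Now every point of $S$ lies in $X$ or has a neighbor in $X$. Taking each $v\in X$ together with its neighbors in $S$, we write $S$ as a union of $(1+o(1))N\ln n/n$ threshold sets.

\vspace{0.1cm}

\noindent
{\bf Proof of the lower bound:} We first expose $U=S\cap Q_0$. Since $\E|U|=N/4$, with high probability $|U|\geq N/5$. Fix such a set $U$. It determines the stars of all prefixes; let $\Omega$ be the set of these stars. By \eqref{eq:count}, we have $|\Omega|\leq mN\exp(n^{o(1)})\leq N\exp(n^{0.001})$.

The set $R=S\cap Q_1$ is independent of $U$, so Theorem \ref{t:aux} applies. Hence, with high probability, no set $\X\subseteq\Omega$ has the three properties listed there. We assume this, as well as the conclusions of Lemmas \ref{l:size} and \ref{l:exc}.

Suppose that $S=T_1\cup\cdots\cup T_k$, where the $T_i$ are threshold sets and $k\leq N\ln n/(400n)$. Let $P_i$ be the prefix which Lemma \ref{l:prefix} assigns to $T_i$, and let $\X$ consist of the stars of $P_1,\ldots,P_k$. We check the three properties.
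\begin{enumerate}
\item[1:] The centers of the stars of $P_i$ lie in $T_i\cap Q_1\subseteq R$.
\item[2:] We have $|\X|\leq km\leq Nn^{-0.999}$. By Lemma \ref{l:size}, the total size is at most $4nk\leq(N\ln n)/100$.
\item[3:] By Lemmas \ref{l:exc} and \ref{l:prefix}, at most $N/n+km\leq Nn^{-0.2}$ points of $U$ are not covered.
\end{enumerate}
This contradiction shows that $\theta(f)>N\ln n/(400n)$ with high probability. \hfill$\square$

\section{Proof of Theorem \ref{codes}}
We give each perfect code a short description by listing the points outside it which have no certificate. Encoding along a random order, and recording only what is not forced, is in the spirit of the coding lemma of Paturi, Pudl\'ak, and Zane \cite{ppz}.

\vspace{0.1cm}

\noindent
{\bf Proof:} Let $C$ be a perfect code, so that distinct codewords have distance at least 3. We recall a standard fact about a point $u\notin C$. There is a unique $i_0$ with $u+e_{i_0}\in C$. For $i\neq i_0$, the unique codeword within distance one of $u+e_i$ has the form $u+e_i+e_j$ with $j\notin\{i,i_0\}$. The same codeword is adjacent to $u+e_j$. Hence $[n]$ is partitioned into $(n+1)/2$ sets $\Delta$, namely $\{i_0\}$ and $(n-1)/2$ pairs, such that each point $u+\sum_{i\in\Delta}e_i$ is a codeword.

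For $z\in Q$, we order $Q$ by putting $x$ before $y$ if $x+z$ is lexicographically smaller than $y+z$. A {\it certificate} for $u$ is a codeword which comes before $u$ and is within distance two of $u$. No codeword has a certificate. Let $E_z$ be the set of points outside $C$ which have no certificate.

Choose $z$ uniformly at random, and let $u\notin C$. The codeword $u+\sum_{i\in\Delta}e_i$ comes after $u$ if and only if $u$ and $z$ agree in the coordinate $\min\Delta$. The sets $\Delta$ are disjoint, so these $(n+1)/2$ events are independent, and each has probability $1/2$. Therefore
\[
\E|E_z|\leq2^n\cdot2^{-(n+1)/2}=2^{(n-1)/2}.
\]
Put $d=2^{(n-1)/2}$ and fix $z$ with $|E_z|\leq d$.

The pair $(z,E_z)$ determines $C$. Indeed, we may scan $Q$ in the order given by $z$. A point is a codeword if and only if it is not in $E_z$ and no earlier codeword is within distance two of it. It follows that
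\[
M(n)\leq2^n\sum_{i\leq d}\binom{2^n}{i}\leq2^n\Bigl(\fr{e2^n}{d}\Bigr)^d.
\]
Thus, for $n\geq7$,
\[
\log_2M(n)\leq n+2^{(n-1)/2}\Bigl(\frac{n+1}{2}+\log_2e\Bigr)\leq n2^{n/2}.
\]
Together with Vasil'ev's bound $\log_2M(n)\geq2^{(n+1)/2}/(n+1)$, this gives the second assertion. \hfill$\square$

\section{Concluding remarks}
Theorem \ref{main} determines the typical threshold number up to a constant factor, but not asymptotically. Our lower bound ignores certificates of odd weight, and the upper bound uses only threshold sets contained in a ball of radius one. We expect that neither constant is sharp.

\vspace{.1in}

\noindent
{\bf Problem 1:} For a random Boolean function $f$, does $n\theta(f)/(2^n\ln n)$ converge in probability to a constant? If so, find the constant.

\vspace{.1in}

Theorem \ref{codes} determines $\log_2\log_2M(n)$ asymptotically, while the two bounds on $\log_2M(n)$ still differ by a factor of order $n^2$. Krotov and Avgustinovich \cite{ka} conjectured that their lower bound on $M(n)$ is asymptotically tight. We have not proved this. The following weaker statement is a natural next step.

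\vspace{.1in}

\noindent
{\bf Problem 2:} Show that $\log_2M(n)=O(2^{n/2}/n)$.

\end{document}
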